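\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\title{Dihedral Trigonometric Symmetry for the Composite Higgs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the trigonometric parity of neutral naturalness from $Z_2$ to $Z_N$. Twisting the top sector by two reflections that generate a dihedral flavor group gives color neutral partners with masses $\mu\sin(\phi+\pi k/N)$, where $\mu\sin\phi$ is the top mass. The twist works on any coset and commutes with the electroweak gauge group. It cancels the first $N-1$ orders of the one-loop potential, which is the most that $N-1$ partners can do. For $N\geq3$ the logarithmic divergence of the twin top disappears together with the quadratic one, already on $SO(5)/SO(4)$. We obtain the potential in closed form, and bound the Higgs mass term by a quantity that falls as $1/N^2$ and is independent of the colored resonance masses. On $SO(8)/SO(7)$ the twist is compatible with exact twin parity. An $N=6$ model with $f=2$ TeV has a one-loop tuning $\Delta\simeq1.2$, compared with $64$ for trigonometric parity and at least $7.2$ for Gegenbauer's Twin. The price is a set of colorless electroweak doublets below a TeV.
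\end{abstract}
\maketitle

\section{Introduction}

How closely can a natural Higgs boson resemble that of the Standard Model (SM)? If the Higgs is a pseudo Nambu-Goldstone boson (pNGB) with decay constant $f$~\cite{CH}, its couplings deviate at order $\xi=v^2/f^2$, while top loops give it a mass that grows with $f$ and with the top partner masses. Twin Higgs models~\cite{TH,CTH} make the relevant partners color neutral, and so remove the pressure from direct searches. The growth with $f$ remains.

Cs\'aki, Ma and Shu~\cite{CMS} traced the twin cancellation to a trigonometric parity $s_h\leftrightarrow c_h$, where $s_h=\sin\theta$, $c_h=\cos\theta$ and $\theta=h/f$. They realized it on $SO(6)/SO(5)$ (see also~\cite{Serra}), and Ref.~\cite{XYZ} later canceled the quadratic divergence on $SO(5)/SO(4)$. In these models a logarithmic divergence survives until resonances cut it off. The tuning found in~\cite{CMS} is at best $\Delta=1/\xi-2$.

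Two later proposals do better. Gegenbauer's Twin~\cite{GT} adds a radiatively stable potential~\cite{GG} whose minimum is naturally at small $\theta$. Its tuning is limited by the twin top logarithm, $\ln a$, through
\begin{align}
\frac{\partial\ln v^2}{\partial\ln a}&=\Delta_0(1-\xi)(1-2\xi),\nonumber\\
\Delta_0&\equiv\frac{3y_t^4f^2}{8\pi^2m_h^2},
\label{eq:floor}
\end{align}
which is Eq.~(12) of~\cite{GT} and holds whatever the rest of the potential is. Ref.~\cite{exact} instead uses Yukawa couplings $\sin K\theta$ and $\cos K\theta$. This divides $\Delta_0$ by $K^2$, but shifts the top-Higgs coupling by $1-\kappa_t\simeq K^2\xi/3$. In both cases the logarithm implies $\Delta\gtrsim0.04/(1-\kappa_t)$ for $y_t=0.94$.

In this paper we remove that logarithm, and suppress what is left of the top loop by $1/N^2$, without enhancing the deviation of $\kappa_t$. The cancellation we use is that of Hook~\cite{Hook}, who showed that $N$ fermions coupled to $Z_N$-shifted copies of a singlet scalar generate a highly suppressed potential. The obstacle to using it for the Higgs is that a shift of $h$ does not commute with $SU(2)_L$, and the extension to gauge-charged scalars was left open in~\cite{Hook,DH}. Our new step is to put the $Z_N$ phase in flavor space, as the product of two reflections. This is a Scherk-Schwarz twist~\cite{SS}, and similar flavor twists remove harmonics from the holonomy potential in QCD~\cite{ZNQCD}. Here it is arranged so that one chiral colored top survives.

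Other neutral top sectors are related to ours. Finite potentials are known with scalar partners in supersymmetry~\cite{scalar}. Models with many singlet fermion partners~\cite{many} can reduce the coefficient of the logarithm, but we will see that they cannot cancel it.

In Sec.~\ref{sec:origin} we explain the origin of the $Z_N$ spectrum, and in Sec.~\ref{sec:lag} we give the Lagrangian. Section~\ref{sec:models} contains two explicit models. The potential is derived in Sec.~\ref{sec:pot} and the tuning in Sec.~\ref{sec:tuning}. We comment on phenomenology in Sec.~\ref{sec:pheno} and conclude in Sec.~\ref{sec:concl}. The Appendices prove that the construction is optimal and supply the details of the benchmark. Our results for the potential and the tuning are one-loop results, as are those we compare with.

\section{Origin of the trigonometric $Z_N$ symmetry}
\label{sec:origin}

Consider any coset $G/H$ with Goldstone matrix $U$, and a finite-dimensional unitary representation $R$ of $G$. We specify a top sector by two orthogonal projectors on $R$. The first, $P$, commutes with the gauged subgroup of $G$ and selects the left-handed fields. The second, $Q_0$, commutes with $H$ and selects the right-handed fields. With $Q=UQ_0U^\dagger$, the squared masses are proportional to the eigenvalues of $PQP$.

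Any two orthogonal projectors can be simultaneously reduced to blocks of dimension one and two~\cite{Halmos}. The one-dimensional blocks give constant masses. In a two-dimensional block there is an orthonormal basis $a,b$ in which $P$ projects on $a$ and $Q$ projects on
\be
w=\sin\phi\;a+\cos\phi\;b .
\ee
The eigenvalue of $PQP$ is then $\sin^2\phi$, and all dependence on the pNGBs is in the angles $\phi$. In the models below there is one such block, and it contains the top.

Now introduce $N$ flavors $|j\rangle$, with $j\in Z_N$, and the two reflections
\be
\sigma_L|j\rangle=|1-j\rangle,\qquad \sigma_R|j\rangle=|-j\rangle .
\ee
They generate the dihedral group $D_N$, and $\sigma_L\sigma_R$ is the cyclic shift. On $R\otimes\mathbb C^N$ we replace $P$ and $Q$ by
\begin{align}
P_N&=\tfrac12\left[1+(2P-1)\otimes\sigma_L\right],\nonumber\\
Q_N&=\tfrac12\left[1+(2Q-1)\otimes\sigma_R\right].
\label{eq:twist}
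\end{align}
These are again projectors, and they have the same covariance properties as $P$ and $Q$. In particular electroweak gauge invariance is untouched.

To find the spectrum we Fourier transform in $j$. Flavor space splits into sectors $0\leq k\leq N/2$, each invariant under both reflections.

For $k=0$ we have $\sigma_L=\sigma_R=1$. This is the original top sector, with eigenvalue $\sin^2\phi$.

For even $N$ there is a sector $k=N/2$, with $\sigma_L=-1$ and $\sigma_R=1$. Here $P$ is replaced by $1-P$, so the eigenvalue is $\cos^2\phi$. This is the twin top.

Each sector with $0<k<N/2$ is two-dimensional, and we call these the paired sectors. The product $\sigma_L\sigma_R$ rotates such a sector by $2\pi k/N$, so the two mirrors meet at the angle
\be
\alpha_k=\pi k/N .
\ee
Let $e_1,e_2$ be the eigenvectors of $\sigma_L$ with eigenvalues $+1,-1$. The range of $P_N$ in the block is spanned by $a\otimes e_1$ and $b\otimes e_2$. The range of $Q_N$ is spanned by
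\begin{align}
&(\sin\phi\,a+\cos\phi\,b)\otimes(\cos\alpha_k\,e_1+\sin\alpha_k\,e_2),\nonumber\\
&(\cos\phi\,a-\sin\phi\,b)\otimes(\sin\alpha_k\,e_1-\cos\alpha_k\,e_2).
\end{align}
The matrix of overlaps between these bases is
\be
\begin{pmatrix}
\sin\phi\cos\alpha_k&\cos\phi\sin\alpha_k\\
\cos\phi\sin\alpha_k&\sin\phi\cos\alpha_k
\end{pmatrix},
\label{eq:overlap}
\ee
with eigenvalues $\sin(\phi\pm\alpha_k)$.

Collecting all sectors, each eigenvalue $\sin^2\phi$ has been replaced by the $N$ eigenvalues
\be
x_k=\sin^2\left(\phi+\frac{\pi k}{N}\right),\qquad k=0,\dots,N-1 .
\label{eq:spectrum}
\ee
This set is invariant under $\phi\to-\phi$ and $\phi\to\phi+\pi/N$. We call this the trigonometric $Z_N$ symmetry. For $N=2$ it is the exchange of sine and cosine.

The function $\sin^{2j}\phi$ contains only harmonics $\cos2m\phi$ with $m\leq j$, and the sum over $k$ removes all those with $m$ not divisible by $N$. Hence
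\be
\sum_k x_k^{\,j}=\text{const},\qquad j=1,\dots,N-1 .
\label{eq:sumrules}
\ee
The $j=1$ sum rule cancels the quadratic divergence and the $j=2$ sum rule cancels the logarithmic one. In App.~\ref{app:optimal} we show that no $N$ masses can satisfy more sum rules, and that electroweak singlet partners cannot satisfy the second.

\section{Realizing the $Z_N$ on the Lagrangian}
\label{sec:lag}

We use a chain with any number $n\geq0$ of resonances,
\begin{align}
-\mathcal L={}&\lambda_0\,\bar\psi^0_LU\psi^1_R\nonumber\\
&+\sum_{j=1}^n\left(m_j\bar\psi^j_L\psi^j_R+\lambda_j\bar\psi^j_L\psi^{j+1}_R\right)+h.c.
\label{eq:chain}
\end{align}
The Dirac fields $\psi^1,\dots,\psi^n$ are complete multiplets $R\otimes\mathbb C^N\otimes\mathbb C^3$. The field $\psi^0_L$ is restricted to the range of $P_N$, and $\psi_R^{n+1}$ to the range of $Q_N$ at $U=1$. The parameters $\lambda_j,m_j$ are arbitrary nonzero masses. For $n=0$ there are only Yukawa couplings. For $n=1$ the $k=0$ sector is the maximally symmetric top sector of~\cite{CMS}.

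A separate $SU(3)_k$ is gauged in each sector. Only $SU(3)_0$ is QCD, so all the new sectors are color neutral.

The angles $\alpha_k$ are not adjustable parameters. The interior of the chain respects $D_N$, the left end respects $\sigma_L$ and the right end respects $\sigma_R$. A local term that rotates one mirror would break one of these symmetries.

The equality of couplings among sectors follows in the interior from a $U(3N)$ flavor symmetry, which generalizes the $SU(6)$ of~\cite{CMS}. At each end we take a single coupling for all the retained components. This is the condition imposed there under the name of maximal symmetry~\cite{MS}. Gauge and Goldstone interactions correct these relations, so the $Z_N$ is a symmetry of the fermion determinant and not of the full theory. We return to this point in Sec.~\ref{sec:higher}.

Because the resonances fill complete multiplets, integrating them out gives form factors proportional to the identity,
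\be
\mathcal L_{\rm eff}=\Pi_L\bar\psi_L\,p\!\!\!/\,\psi_L+\Pi_R\bar\psi_R\,p\!\!\!/\,\psi_R+(\mathcal M\,\bar\psi_LU\psi_R+h.c.).
\ee
From now on $p$ is Euclidean. Let $B$ be the $n\times n$ bidiagonal mass matrix of the resonances and $D=\det(p^2+BB^\dagger)$. The corner element of the inverse of the tridiagonal matrix $p^2+BB^\dagger$ gives $|\mathcal M|=C/D$, where $C=|\prod_j\lambda_j\prod_jm_j|$. The determinant of a block with eigenvalue $x$ is therefore
\be
D^2\left(p^2\Pi_L\Pi_R+|\mathcal M|^2x\right)=p^2\prod_{a=1}^{2n}(p^2+M_a^2)+C^2x .
\ee
Here $M_a$ are the heavy masses at $x=0$, where the left side is the characteristic polynomial of a mass matrix with one zero mode.

Up to a Higgs-independent factor this determinant is $\sinh^2u+x$, where
\be
\sinh^2u(p)\equiv\frac{p^2}{\mu^2}\prod_a\left(1+\frac{p^2}{M_a^2}\right),\quad \mu=\frac{C}{\prod_aM_a}.
\label{eq:u}
\ee
The light masses are $\mu\sqrt{x_k}$, up to corrections of relative order $\mu^2x_k/M_a^2$. The only property of the resonance spectrum needed for our main bound is
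\be
\sinh u\geq p/\mu .
\label{eq:ineq}
\ee

\section{Explicit models}
\label{sec:models}

\subsection{The minimal $SO(5)/SO(4)$ model}

Take $R=\mathbf 5$ and $Q=\Sigma\Sigma^T$, with $\Sigma=(0,0,0,s_h,c_h)^T$. Let $P$ project on the usual embedding of the quark doublet, $(b_L,-ib_L,t_L,it_L,0)^T/\sqrt2$. Then
\be
\sin\phi=s_h/\sqrt2,\qquad \mu=y_tf .
\ee
We choose $N$ odd, so that all the new sectors are paired. In each of them the left-handed and the right-handed light fields both fill a bidoublet and a singlet. They are vector-like and add no anomalies. Hypercharge is $Y=T_R^3+X$, with $X=2/3$ for $k=0$ and $X=0$ otherwise.

Besides the two states of Eq.~(\ref{eq:overlap}), a paired sector has one state of mass $\mu\sin\alpha_k$ and two of mass $\mu\cos\alpha_k$, from the one-dimensional blocks. No new state is massless at $h=0$.

The smallest case is $N=3$. It has one hidden $SU(3)$, with two doublets and one singlet. The Higgs-dependent masses are
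\be
\mu\sin\phi,\qquad \mu\sin\left(\frac\pi3\pm\phi\right).
\ee
Their squares sum to $3\mu^2/2$ and their fourth powers to $9\mu^4/8$. The top sector potential is thus finite on the minimal custodial coset, with no colored partner at all. As in~\cite{CMS}, gauge loops must be cut off by vector resonances. The same construction applies to $SO(6)/SO(5)$.

\subsection{Adding twin parity: $SO(8)/SO(7)$}

To protect the gauge sector as well we use the composite twin coset~\cite{CTH}. Take $R=\mathbf 8=\mathbf4\oplus\mathbf4'$, with $\Sigma_4=s_h$ and $\Sigma_8=c_h$. The SM and twin electroweak groups act on $\mathbf4$ and $\mathbf4'$. Let $P$ project on $\mathbf4$ and $Q=\Sigma\Sigma^T$, so that $\phi=\theta$, and choose $N$ even.

The $k=0$ and $k=N/2$ sectors would now contain massless left-handed bidoublets. We keep only $q_L$ and its twin $\tilde q_L$. The field $t_L$ is shared equally between two components of the vector, only one of which overlaps with $\Sigma$. The eigenvalues of these two sectors are therefore halved.

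We halve those of the paired sectors in the same way. Each is given two identical chains. The field $\psi_L^0$ couples to their symmetric combination, and only the first chain ends on a field $\psi_R^{n+1}$. In terms of projectors,
\be
P_N\to P_N\otimes|+\rangle\langle+|,\qquad Q_N\to Q_N\otimes|1\rangle\langle1| ,
\ee
with $|\langle+|1\rangle|^2=1/2$. For $n=0$ this is simply a factor $1/\sqrt2$ in the Yukawa coupling. All eigenvalues are now $x_k/2$. Absorbing the common factor in $\mu$, Eqs.~(\ref{eq:spectrum}) and~(\ref{eq:u}) hold with
\be
\phi=\theta,\qquad \mu=y_tf/\sqrt2 .
\ee

This model has an exact twin parity. Combine the exchange $\mathbf4\leftrightarrow\mathbf4'$ with $|j\rangle\to(-1)^j|j\rangle$. The first operation reverses the sign of $2P-1$. The second reverses $\sigma_L$ and preserves $\sigma_R$. Their product preserves $P_N$, acts on $Q_N$ only by exchanging the two halves of $\Sigma$, and maps sector $k$ to sector $N/2-k$. In particular it exchanges $q_L$ and $\tilde q_L$. The gauge groups are exchanged accordingly, and the paired sectors carry neither $X$ nor its twin.

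\section{Higgs potential from fermion loops}
\label{sec:pot}

The Coleman-Weinberg potential~\cite{CW} is
\be
V_t=-2N_c\int\frac{d^4p}{(2\pi)^4}\sum_k\ln(\sinh^2u+x_k),
\ee
with $N_c=3$. Factoring $z^{2N}-2z^N\cos2N\phi+1$ at $z=e^{2u}$ gives
\be
\prod_k(\sinh^2u+x_k)=4^{1-N}\left(\sinh^2Nu+\sin^2N\phi\right).
\ee
Dropping a constant, we arrive at our main formula,
\be
V_t=-\frac{3}{4\pi^2}\int_0^\infty\! dp\,p^3\ln\left[1+\frac{\sin^2N\phi}{\sinh^2Nu(p)}\right].
\label{eq:V}
\ee
For a general coset one sums this over the angles $\phi$. The logarithm falls at least as fast as $(\mu/p)^{2N}$, so the integral converges for $N\geq3$ even without resonances.

Define $A=3\mu^4/16\pi^2$ and
\be
L_N=2N^2\int_0^\infty du\,\frac{\sinh^3u\cosh u}{\sinh^2Nu}.
\ee
By Eq.~(\ref{eq:ineq}),
\be
\int_0^\infty\frac{dp\,p^3}{\mu^4\sinh^2Nu(p)}\leq\frac{L_N}{2N^2},
\label{eq:intbound}
\ee
with equality when the resonances decouple. Differentiating Eq.~(\ref{eq:V}) and dropping $\sin^2N\phi$ in the denominator, we obtain for every $\phi$
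\be
\left|\frac{dV_t}{d\phi}\right|\leq\frac{2AL_N}{N}\,|\sin2N\phi|\leq4AL_N|\phi| .
\label{eq:slope}
\ee
Near the origin $\mu^2\phi^2=y_t^2|H|^2$. The coefficient of $|H|^2$ therefore satisfies
\be
0<-\delta m_H^2\leq\frac{3y_t^2\mu^2}{8\pi^2}\,L_N
\label{eq:bound}
\ee
for any number and any masses of the colored resonances. For an ordinary twin top, $L_N$ is replaced by $L_2=\ln(1+\Lambda^2/\mu^2)$, with $\Lambda$ the cutoff.

To evaluate $L_N$ we decouple the resonances. Using Eq.~(\ref{eq:sumrules}), the potential becomes $V_t=-A\sum_kx_k^2\ln x_k$. Multiply the series $\ln\sin^2\phi=-\ln4-2\sum_{m\geq1}\cos(2m\phi)/m$ by $\sin^4\phi$. The coefficient of $\cos2m\phi$ for $m\geq3$ is $-3/[m(m^2-1)(m^2-4)]$. Summing over $k$ keeps $m=jN$, so that up to a constant
\begin{align}
V_t&=3A\sum_{j\geq1}\frac{\cos2jN\phi}{j(j^2N^2-1)(j^2N^2-4)},\label{eq:series}\\
L_N&=\sum_{j\geq1}\frac{3jN^2}{(j^2N^2-1)(j^2N^2-4)} .
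\end{align}
It follows that
\be
\frac{3\zeta(3)}{N^2}\leq L_N\leq\frac{3\zeta(3)N^2}{(N^2-1)(N^2-4)} .
\ee
The first few values are
\begin{align}
L_3&=3/4,& L_4&=1-\ln2=0.307,\nonumber\\
L_5&=0.174,& L_6&=0.114 .
\end{align}
The suppression is a power of $N$ rather than an exponential because the top is massless at $h=0$, in agreement with the general discussion in~\cite{Hook}.

\section{Tuning in the Higgs potential}
\label{sec:tuning}

We now work with the $SO(8)/SO(7)$ model, where $v=f\sin\theta$. Primes denote $\theta$ derivatives, so that $V''=f^2m_h^2$ at the minimum and $\Delta_0=8A/f^2m_h^2$. For a parameter $q$ let $W=\partial V/\partial\ln q$. Differentiating $V'=0$ gives the logarithmic sensitivities~\cite{BG}
\begin{align}
\frac{\partial\ln v^2}{\partial\ln q}&=-2\cot\theta\,\frac{W'}{V''},\nonumber\\
\frac{\partial\ln m_h^2}{\partial\ln q}&=\frac{W''}{V''}-\frac{V'''W'}{V''^2}.
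\label{eq:sens}
\end{align}
For the twin top logarithm $W=A(s_h^4+c_h^4)$, which reproduces Eq.~(\ref{eq:floor}).

\subsection{A bound for the top sector}

Let $q$ first be the overall strength of the top contribution, so that $W=V_t$. Equation~(\ref{eq:slope}) and $\theta\cot\theta\leq1$ give
\be
\left|\frac{\partial\ln v^2}{\partial\ln q}\right|\leq L_N\,\Delta_0 .
\label{eq:tuningbound}
\ee

The same bound holds for $q=M_a^2$ at fixed $\mu$, that is, at fixed top Yukawa coupling. To see this, write
\be
V_t'=-\frac{4AN\sin2N\theta}{\mu^4}\int dp\,p^3F,
\ee
where $F=(\sinh^2Nu+\sin^2N\theta)^{-1}$ decreases with $u$. Set $w_a=p^2/(p^2+M_a^2)<1$. By Eq.~(\ref{eq:u}), the derivative of $\ln\sinh^2u$ with respect to $\ln M_a^2$ is $-w_a$. Its derivative with respect to $\ln p^2$ is $1+\sum_bw_b\geq2w_a$. Hence
\be
0\leq\frac{\partial F}{\partial\ln M_a^2}\leq-\frac12\frac{\partial F}{\partial\ln p^2}.
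\ee
Integrating by parts gives $\int dp\,p^3\,\partial F/\partial\ln M_a^2\leq\int dp\,p^3F$, and Eq.~(\ref{eq:intbound}) completes the argument.

Equation~(\ref{eq:tuningbound}) replaces Eq.~(\ref{eq:floor}), and it too is independent of the rest of the potential. It is smaller by about a factor of $3$ for $N=4$, $9$ for $N=6$, and $N^2/3\zeta(3)$ at large $N$.

\subsection{A complete potential}

The top sector alone does not give $m_h=125$ GeV. We add the gauge loops, and the Gegenbauer term of~\cite{GT}:
\begin{align}
V&=V_t+V_g+\epsilon\,C_d^{(3/2)}(\cos2\theta),\label{eq:total}\\
V_g&=-rA\left[s_h^4\ln\frac{a_g}{s_h^2}+c_h^4\ln\frac{a_g}{c_h^2}\right],\nonumber\\
r&=\frac{2g^4+(g^2+g'^2)^2}{16y_t^4}.\nonumber
\end{align}
For even $d$ all three terms respect twin parity. The last one comes from a spurion in a single irreducible representation of $SO(8)$, so at first order in $\epsilon$ it is only multiplicatively renormalized~\cite{GG,GT}. The parameter $a_g$ encodes the gauge threshold. It is now the only logarithm left, and its sensitivity is Eq.~(\ref{eq:floor}) multiplied by $r\simeq0.052$.

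As a benchmark we take $N=6$, $d=12$ and $f=2$ TeV, with heavy fermion resonances. We use $v=246$ GeV, $y_t=0.94$ as in~\cite{GT}, $g=0.648$ and $g'=0.358$. The conditions $V'=0$ and $V''=f^2m_h^2$ are linear in $\epsilon$ and $\ln a_g$. Their solution, given in App.~\ref{app:bench}, is
\be
\ln a_g=3.55,\qquad \epsilon=5.95\times10^{-5}A .
\ee
The sensitivities of $(v^2,m_h^2)$ are
\be
\epsilon:\ (0.65,\ 0.97),\qquad a_g:\ (-0.38,\ -0.11).
\ee
Ref.~\cite{GT} combines these four entries in quadrature and quotes the inverse. In our convention, where larger $\Delta$ means more tuning, their measure gives
\be
\Delta\simeq1.2 .
\ee
The sensitivity of $v^2$ to the overall strength of $V_t$ is $0.49$. Treating $y_t$ as a free parameter would therefore add an entry of about $2$.

At the same $f$ we have $\Delta_0=7.6$, and Eq.~(\ref{eq:floor}) gives $\Delta\geq7.2$ for Gegenbauer's Twin of any degree. The model of~\cite{exact} has $\Delta\gtrsim5$ when $\kappa_t$ takes our value $0.992$. The minimal tuning of~\cite{CMS} is $1/\xi-2=64$.

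\subsection{Higher orders}
\label{sec:higher}

Loops perturb the coupling relations of Sec.~\ref{sec:lag}. Twin parity still forbids a quadratic divergence, but a small logarithm can return. We can compute its coefficient for the two simplest perturbations.

Suppose that the squared couplings of the right-handed $SO(7)$ singlets and septets are multiplied by $1+\delta$ and $1-\delta$. This rescales the two rows of Eq.~(\ref{eq:overlap}), which have equal norms. The determinant of that matrix and the sum of its squared entries are unchanged at first order, and so are the paired masses. Only the top and twin top are affected, through $\mu^2\to\mu^2(1+\delta)$. An error in the common factor $1/2$ of the paired sectors is equivalent, after redefining $\mu$. Differentiating the ordinary twin potential with respect to $\mu^2$ gives, for $\Lambda\gg\mu$,
\be
L_N\to L_N+\delta\,(2L_2-1).
\ee
The correction does not grow with $N$.

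The size of $\delta$ can only be estimated. With resonance coupling $g_*\sim2$ we expect $\delta\sim g_*^2/16\pi^2\sim0.03$. For $L_2\sim2$ the correction is then about $0.1$, comparable to $L_6$ and to the gauge term. Other two-loop effects, including unequal running of the $SU(3)_k$ couplings, may grow with $N$, and we have not computed them. The gain therefore requires weakly coupled resonances, and we do not expect it to continue much beyond $N=6$.

\section{Some comments on phenomenology}
\label{sec:pheno}

\begin{itemize}
\item Higgs couplings: With heavy resonances the tree-level couplings to $W$, $Z$ and $t$ are all rescaled by $c_h$, a $0.8\%$ effect in the benchmark. The partners with Higgs-dependent masses are electrically and color neutral, so they do not contribute to $h\to\gamma\gamma$ or $gg\to h$ at one loop. The benchmark trilinear coupling is about half its tree-level SM value.

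\item The paired sectors: These distinguish the model from a twin Higgs. Their Higgs-dependent masses in the benchmark are $518$, $801$, $1061$ and $1224$ GeV, while the twin top is at $1319$ GeV. The lightest electrically charged states have mass $\mu/2=665$ GeV. They are produced by Drell-Yan and are bound by hidden color, as in quirky models~\cite{quirk}. Collider and electroweak precision limits on them need a dedicated study, and may require a larger $f$.

\item Exotic decays: By Eq.~(\ref{eq:overlap}) the mass determinant of a paired sector is proportional to $\sin^2\alpha_k-\xi$. Its coupling of the Higgs to hidden gluons is thus $-2\xi/(\sin^2\alpha_k-\xi)$ times that of a heavy top. For $k=1$ this is $-0.13$.
\end{itemize}

\section{Conclusion and outlook}
\label{sec:concl}

Trigonometric parity is the $N=2$ member of a family of cancellations, obtained on any coset by twisting the top sector with a dihedral group. For $N\geq3$ the one-loop top potential is finite without colored partners, and it is given by Eq.~(\ref{eq:V}). Its contribution to the Higgs mass obeys the bound~(\ref{eq:bound}), which falls as $1/N^2$. This removes the twin top logarithm that limits the naturalness of earlier models. Together with twin parity and a Gegenbauer potential, it gives an untuned one-loop potential at $f=2$ TeV.

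Several questions remain. We have not given a confining UV completion, and the Gegenbauer spurion is an input here just as it is in~\cite{GT}. A two-loop calculation would determine the largest useful $N$. Finally, at $N=6$ the gauge loops already exceed the top loops, so further progress requires a similar cancellation in the gauge sector.

\appendix

\section{Optimality}
\label{app:optimal}

Suppose that a top sector has $N$ Higgs-dependent triplets, including the top, with squared masses $x_k$. If $\sum_kx_k^j$ were constant for all $j\leq N$, Newton's identities would make the polynomial $\prod_k(z-x_k)$ constant. The top mass would then not depend on the Higgs. Thus at most $N-1$ orders can cancel, and Eq.~(\ref{eq:sumrules}) attains this limit. In particular a finite potential needs at least two partners, as in our $N=3$ model.

Next consider the spherical cosets used above, with canonical kinetic terms and a Dirac mass matrix $M$ polynomial in $\Sigma$. Suppose that all the right-handed fields are $SU(2)_L$ singlets. The entries of $M^\dagger M$ are then $SU(2)_L$ invariants. In unitary gauge they are polynomials in $s_h^2=1-c_h^2$ and $c_h$, so
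\be
M^\dagger M=B_0+B_1c_h+\dots+B_\ell c_h^\ell
\ee
with Hermitian coefficients and $B_\ell\neq0$. Since the top mass depends on $h$, we have $\ell\geq1$. The logarithmic divergence is proportional to ${\rm Tr}(M^\dagger M)^2$, whose leading coefficient is ${\rm Tr}B_\ell^2>0$. It cannot be constant. Partners charged under $SU(2)_L$ are therefore necessary.

For example, singlets with masses $\mu_ic_h$, $i=1,\dots,N-1$, cancel the quadratic divergence when $\sum_i\mu_i^2=\mu^2$. Their contribution to $\delta m_H^2$ is a logarithm times $\sum_i\mu_i^4\geq\mu^4/(N-1)$. This should be compared with the finite $1/N^2$ in Eq.~(\ref{eq:bound}).

\section{The benchmark vacuum}
\label{app:bench}

The inputs give $\sin\theta=0.123$, $\mu=1329$ GeV, $r=0.0523$ and $f^2m_h^2/A=8/\Delta_0=1.0534$. The top contribution follows from $V_t=-A\sum_kx_k^2\ln x_k$.

For $G(\theta)=C_{12}^{(3/2)}(\cos2\theta)$ the three-term recurrence gives $G=11.635$ and $G'=-710.5$. Higher derivatives follow from
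\be
G''+6\cot2\theta\;G'+4d(d+3)G=0 .
\ee
With $\ell_g=\ln a_g-1/2$, the gauge term has
\begin{align}
V_g'/A&=0.02476\,\ell_g-0.00124,\nonumber\\
V_g''/A&=0.18426\,\ell_g-0.02357 .
\end{align}
The two vacuum conditions give $\ell_g=3.049$ and $\epsilon/A=5.95\times10^{-5}$. The derivatives at this point are
\be
\begin{array}{c|rrr}
 &V'/A&V''/A&V'''/A\\ \hline
V_t&-0.0320&0.0060&4.41\\
V_g&0.0743&0.5383&-1.43\\
\epsilon G&-0.0423&0.5091&9.79\\ \hline
\text{total}&0&1.0534&12.77
\end{array}
\ee
Inserting them in Eq.~(\ref{eq:sens}) gives the sensitivities in the text. The trilinear coupling in units of $3m_h^2/v$ is $V'''\sin\theta/3V''=0.50$.

This minimum lies in the first well of $G$. We now check that no other well is deeper. By twin parity it suffices to consider $0\leq\theta\leq\pi/4$. For even $N$ we have $|\sin2N\theta|\leq(N/2)\sin4\theta$, so Eq.~(\ref{eq:slope}) gives
\be
V_t'\geq-AL_N\sin4\theta .
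\ee
Direct differentiation gives
\be
V_g'=rA\sin4\theta\left[\ln a_g-\tfrac32-\langle\ln t\rangle\right],
\ee
where the average is over $s_h^2\leq t\leq c_h^2$. By concavity $\langle\ln t\rangle\leq-\ln2$. Hence $V_t+V_g$ is nondecreasing whenever
\be
r\left(\ln a_g-\tfrac32+\ln2\right)\geq L_N .
\ee
In the benchmark this reads $0.143\geq0.114$.

The successive maxima of $|C_d^{(\lambda)}(t)|$ decrease as $t$ goes from $1$ to $0$, for $\lambda>0$~\cite{Szego}. The first minimum $\theta_1$ of $G$ is therefore its deepest, and $V(\theta)\geq V(\theta_1)$ for all $\theta_1\leq\theta\leq\pi/4$. The global minimum of $V$ lies in the first well, up to its symmetry images.

\end{document}
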